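\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\git}{\mathord{/\mkern-6mu/}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ext}{{\textstyle\bigwedge^k}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
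\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Crepant transformation for the Grassmannian flop]{A Short Proof of the Crepant Transformation Conjecture for the Grassmannian Flop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Crepant Transformation Conjecture for Grassmannian flops, in the explicit form due to Lutz, Shafi and Webb. Both big $I$-functions are built from solutions of one first-order differential equation with self-adjoint coefficient matrix, and the symplectic transformation is an exterior power of its connection matrix.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
The Crepant Transformation Conjecture predicts that the genus-zero Gromov--Witten theories of $K$-equivalent varieties differ by an analytic continuation and a linear symplectic map. For the flop of $Gr(k,n)$ studied by Donovan and Segal \cite{DS}, it was established by Lutz, Shafi and Webb \cite{LSW} and by Priddis, Shoemaker and Wen \cite{PSW}. We give a new proof of the main theorem of \cite{LSW}. Roughly, the argument is this:
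\begin{equation}\tag{$\dagger$}\label{eq:informal}
\parbox{\dimexpr\linewidth-5em}{\strut Both sides of the flop are governed by the $k$th exterior power of one $n\times n$ system $z\partial L=LM$, where $M$ is self-adjoint and does not involve $z$.\strut}
\end{equation}

Each part of \eqref{eq:informal} replaces a part of the earlier proofs. First, since $M$ does not involve $z$, every coefficient of $L$ is obtained from the previous one by an integration. This gives convergence and analytic continuation, without Mellin--Barnes integrals.

Second, since $M$ is self-adjoint, the connection matrix is symplectic by the product rule. We need no Gamma classes or Fourier--Mukai transforms, and we do not assume the toric case of the conjecture.

Finally, the passage from $k=1$ to general $k$ is multilinearity of the determinant. There is only one analytic variable, so no intermediate quotients or homotopies of paths occur. Apart from torus localization, the one substantial result we quote is the mirror theorem placing the $I$-functions on the Lagrangian cones. It concerns each side of the flop separately, and \cite{LSW} quotes it too.

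\subsection{Theorem statement}\label{sec:statement}
Fix $0<k<n$. Let $G=GL(k)$ and $K=(\CC^*)^n\times(\CC^*)^n$ act on $X=M_{k\times n}\times M_{n\times k}$ by
\[
(g,k_1,k_2)\cdot(x,y)=(gxk_1^{-1},\,k_2yg^{-1}).
\]
The two sides of the flop are $Y_\pm=X\git_{\det^{\pm1}}G$. Write $\lambda_1,\dots,\lambda_n,\sigma_1,\dots,\sigma_n$ for the equivariant parameters of $K$, put $F=\CC(\lambda,\sigma)$, and let $A_\pm$ be the $K$-equivariant Chow ring of $Y_\pm$ with scalars extended to $F$. The Givental space $\cH^\pm=A_\pm((z^{-1}))$ is graded with $\deg z=1$. Its symplectic form $\Omega(f,g)$ is the coefficient of $z^{-1}$ in the Poincar\'e pairing $(f(-z),g(z))$.

Let $\bH=(H_1,\dots,H_k)$ be the Chern roots of the bundle on $Y_\pm$ induced by the standard representation of $G$, and let $h=H_1+\dots+H_k$. Put $\Delta=\prod_{i<j}(u_i-u_j)$. List as $P_0,\dots,P_N$ the monomial symmetric polynomials in $u_1,\dots,u_k$ of degree at most $n-k$ in each variable, with $P_0=u_1+\dots+u_k$. For $d\in\NN=\{0,1,\dots\}$ set
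\[
a_+(u)=\prod_{j=1}^n(u-\lambda_j),\qquad a_-(u)=\prod_{j=1}^n(u-\sigma_j),\qquad
c^\pm_d(u)=\prod_{m=1}^{d}\frac{a_\mp(u\pm(m-1)z)}{a_\pm(u\pm mz)}.
\]
Rational functions of $z$ are always expanded at $z=\infty$.

The moduli space $\cM$ is $\PP^1$, with affine coordinates $\by^+=1/\by^-$, thickened by formal variables $\bx_1,\dots,\bx_N$. The Novikov variable of $Y_+$ is $\bq$ and that of $Y_-$ is $\bq^{-1}$. With the abbreviations
\[
\ell=\log\by^+=-\log\by^-,\qquad t=(-1)^{n+k-1}\bq\,e^{\ell},\qquad |\bd|=d_1+\dots+d_k,
\]
the series called $\II_G^\pm$ in \cite{LSW} are
\begin{equation}\label{eq:I}
\II^\pm=z\,e^{\ell h/z}\sum_{\bd\in\NN^k}t^{\pm|\bd|}\exp\Big(\frac1z\sum_{j=1}^N\bx_jP_j(\bH\pm\bd z)\Big)\frac{\Delta(\bH\pm\bd z)}{\Delta(\bH)}\prod_{i=1}^kc^\pm_{d_i}(H_i).
\end{equation}
For fixed $|\bd|$ the sum is an alternating expression in the $H_i$ divided by $\Delta(\bH)$, so the coefficients of $\II^\pm$ are symmetric polynomials in the $H_i$. A point of the Lagrangian cone over $F[[\bq^{\pm1},\bx,\log\by^\pm]]$ is \emph{big} if its derivatives in $\log\by^\pm,\bx_1,\dots,\bx_N$, taken at $\bq^{\pm1}=\bx=\log\by^\pm=0$, form a basis of $A_\pm$.

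For an integer $w$, let $\II^\pm_w$ be the specialization of $\II^\pm$ at $\bq=(-1)^{n+k+w}$, that is, at $t=-e^{\ell-\ii\pi w}$. Define a slit $\ell$-plane
\[
D_w=\CC\setminus\{\ii\pi s: s\in\RR,\ |s-w|\ge1\}.
\]
It contains the half-planes $\pm\re\ell<0$, which are the universal covers of the punctured discs $0<|\by^\pm|<1$. Let $\gamma$ and $\delta$ be the images in $\cM$ of paths from the negative to the positive real axis inside $D_{n-1}$ and $D_{n-k}$, respectively. These are the paths of \cite{LSW}.

\begin{theorem}\label{thm:main}
The series $\II^\pm$ is a big $F[[\bq^{\pm1},\bx,\log\by^\pm]]$-valued point of the Lagrangian cone of $Y_\pm$. For every integer $w$, the series $\II_w^\pm$ is a multivalued analytic function on $0<|\by^\pm|<1$ with values in $\cH^\pm$, and as a function of $\ell$ it extends analytically to $D_w$. There is a unique $F((z^{-1}))$-linear map $\UU_w:\cH^+\to\cH^-$ with
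\[
\UU_w\II^+_w=\II^-_w\quad\text{on }D_w.
\]
It is a degree-preserving symplectic isomorphism, and
\begin{equation}\label{eq:conj}
\UU_w=e^{\ii\pi wh/z}\,\UU_0\,e^{-\ii\pi wh/z}.
\end{equation}
In particular:
\begin{itemize}
\item At $\bq=(-1)^{k-1}$, the function $\UU_{n-1}\II^+$ continues to $\II^-$ along $\gamma$.
\item At $\bq=1$, the function $\UU_{n-k}\II^+$ continues to $\II^-$ along $\delta$.
\end{itemize}
\end{theorem}

This is \cite[Thm 1.2.1]{LSW} with one correction. There the same map $\UU$ appears in both bullets, while our two maps differ by the exponential factors in \eqref{eq:conj}. The following proposition accounts for the difference.

\begin{proposition}\label{prop:single}
\leavevmode
\begin{enumerate}
\item[(a)] If $k$ is odd, then $\UU_{n-1}$ may be used in both bullets, for suitable branches.
\item[(b)] If $k$ is even, then no isomorphism works in both bullets for the series \eqref{eq:I}, whatever paths and branches are chosen.
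\item[(c)] If $k$ is even, then $(1-\bq^{\pm1})\II^\pm$ are also big points of the cones, and for these series $\UU_{n-1}$ may be used in both bullets.
\end{enumerate}
\end{proposition}

Parts (a) and (c) give the existence statement of \cite[Thm 1.2.1]{LSW} exactly as it is worded. However, the series in (c) simply vanish at $\bq=1$. For the series intended in \cite{LSW}, part (b) shows that the correction cannot be avoided.

\subsection{Relationship to other work}
The closest work is \cite{LSW}. We take from it the series \eqref{eq:I} and the idea that big $I$-functions inherit analytic continuation from small ones by differentiation. Its proof applies the toric theorem of Coates, Iritani and Jiang \cite{CIJ} to $k$ successive walls, deforms the resulting path in $(\PP^1)^k$ onto the diagonal, and takes Weyl anti-invariants using a comparison of abelian and nonabelian Chow groups. The proof in \cite{PSW} also continues in $k$ variables and deforms the path. It obtains the symplectic property by matching the continuation with a Fourier--Mukai equivalence. That matching, and the flops over a base treated in \cite{PSW}, go beyond the theorem of \cite{LSW}, and we do not reprove them. Chen and Tseng \cite{CT} build on both papers to study projective local models.

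Our ingredients have precedents. Determinantal $I$-functions for Grassmannians were conjectured by Hori and Vafa and established in \cite{BCK}. The resulting description of quantum differential equations as exterior powers is the quantum Satake principle \cite{GM,GGI}; see \cite{CV} for its equivariant form and \cite{KLY} for a $K$-theoretic one. Exponential factors like those in \eqref{eq:conj} occur in \cite{GGI}. Lemma \ref{lem:kappa} is a version of Martin's integration formula \cite{Martin}, and the space $\ext V$ in it is a cohomological analogue of the windows of \cite{DS}. For simple ordinary flops, Lee, Lin and Wang \cite{LLW} identify the two cohomology groups isometrically and then match quantum products by an identity of rational functions, as we do in \eqref{eq:M}. Using a flat pairing to see that a connection matrix is symplectic goes back at least to \cite{CIT}, and related identities for hypergeometric series appear in \cite{BJ}. Solving by iterated integration is the standard construction of Drinfeld's associator \cite{Dr}. Our contribution is to combine these ideas into a direct proof, and to prove Proposition \ref{prop:single}.

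\subsection{Summary of the paper}
Section \ref{sec:background} collects the facts we quote and fixes conventions. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Appendix \ref{sec:appendix} proves Proposition \ref{prop:single} and is not needed for Theorem \ref{thm:main}.

\section{Background: localization and $I$-functions}\label{sec:background}

\subsection{Fixed points and Poincar\'e pairings}\label{sec:fixed}
Put $\nu_j^+=\lambda_j$ and $\nu^-_j=\sigma_j$, so that the $\nu_j^\pm$ are the roots of $a_\pm$. A pair $(x,y)$ is semistable for $\det$ if $x$ has rank $k$, and for $\det^{-1}$ if $y$ has rank $k$. Thus $Y_\pm$ is a vector bundle over $Gr(k,n)$, and its equivariant Chow and cohomology rings agree.

For each $k$-element subset $J\subset\{1,\dots,n\}$, nonvanishing of the $J$th minor of $x$ (for $Y_+$) or $y$ (for $Y_-$) defines a chart. This chart is a linear representation of $K$ with weights
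\begin{equation}\label{eq:weights}
\pm(\nu^\pm_i-\nu^\pm_j)\quad(i\in J,\ j\notin J),\qquad\qquad \pm(\nu_j^\mp-\nu_i^\pm)\quad(i\in J,\ 1\le j\le n).
\end{equation}
No two of these weights are proportional, so $Y_\pm$ has finitely many orbits of dimension at most one. The fixed points are the origins $p_J$ of the charts, and $\bH$ restricts at $p_J$ to $\nu^\pm_J=(\nu_j^\pm)_{j\in J}$. By the localization theorem \cite{EG}, restriction to the fixed points is an isomorphism $A_\pm\to\bigoplus_JF$. The Poincar\'e pairing is defined by
\[
(\phi,\psi)=\sum_J\frac{\phi|_{p_J}\,\psi|_{p_J}}{e(T_{p_J}Y_\pm)},
\]
where the denominator is the product of the weights \eqref{eq:weights}.

\subsection{The mirror theorem}\label{sec:mirror}
For the definition of the Lagrangian cone see \cite[Appendix B]{CCIT}. We choose the sign of $z$ so that $I$-functions $z+\cdots$ lie on it. Let $T\subset G$ be the diagonal torus, and for $m\in\ZZ$ write $[v]_m=\prod_{r\le m}(v+rz)\big/\prod_{r\le0}(v+rz)$.

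\begin{theorem}[{\cite[Thm 3.3]{CK}, \cite[Cor 6.3.1]{Webb}}]\label{thm:mirror}
Let $Z$ be a representation of $G\times K$ and let $\theta$ be a character of $G$. Assume that $G$ and $T$ act freely on their $\theta$-semistable loci, which are nonempty. Assume also that $K$ has finitely many fixed points on the affine quotient of $Z$ by $G$, and finitely many orbits of dimension at most one on $Z\git_\theta G$. If $\tau$ is a linear combination of symmetric polynomials in $k$ variables whose coefficients are formal variables, then
\[
z\sum_{\beta}\bq^{\beta_1+\dots+\beta_k}\,e^{\tau(\bH+\beta z)/z}\prod_{i\ne j}[H_i-H_j]_{\beta_i-\beta_j}\prod_\xi[\xi]_{\beta(\xi)}^{-1}
\]
lies on the $K$-equivariant Lagrangian cone of $Z\git_\theta G$. Here $\beta\in\ZZ^k$ runs over degrees of quasimaps to $Z\git_\theta T$, and $\xi$ runs over the weights of $T\times K$ on $Z$, written as linear forms in $\bH,\lambda,\sigma$. The integer $\beta(\xi)$ is the pairing of $\beta$ with $\xi|_T$.
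\end{theorem}

The hypotheses hold for $Z=X$ and $\theta=\det^{\pm1}$. Freeness is clear, and the orbits were described in Section \ref{sec:fixed}. The affine quotient is the variety of products $yx$, on which $K$ fixes only $0$.

The degrees are $\beta=\pm\bd$ with $\bd\in\NN^k$, and the weights are $H_i-\lambda_j$ and $\sigma_j-H_i$. The product over weights is therefore $(-1)^{n|\bd|}\prod_ic^\pm_{d_i}(H_i)$. Since $[v]_m[-v]_{-m}=(-1)^m(v+mz)/v$, the product over $i\neq j$ is $(-1)^{(k-1)|\bd|}\Delta(\bH\pm\bd z)/\Delta(\bH)$. Taking $\tau=\ell P_0+\sum_{j\geq 1}\bx_jP_j$ gives exactly \eqref{eq:I}. Hence $\II^\pm$ lies on the cone of $Y_\pm$.

\subsection{Analytic functions}
Let $D$ be a connected open subset of the $\ell$-plane and let $E$ be a finite-dimensional $F$-vector space. An \emph{analytic function} on $D$ with values in $E((z^{-1}))$ is an element of $(E\otimes_\CC\cO(D))((z^{-1}))$. In a $\CC$-basis of $E$, each power of $z$ then carries finitely many ordinary holomorphic functions. So the identity theorem applies, and analyticity is preserved by $\partial=d/d\ell$ and by $F((z^{-1}))$-multilinear operations. A power series in $\bx$ is analytic if each coefficient is, and it is continued coefficient by coefficient.

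\section{The Grassmannian flop}\label{sec:proof}
We prove Theorem \ref{thm:main} in four steps.
\begin{enumerate}
\item Identify both $A_+$ and $A_-$, with their pairings, with $\ext V$ for one space $V$ of dimension $n$.
\item Show that the rank-one series on the two sides solve the same differential equation on $V$.
\item Continue these solutions and compare them.
\item Take determinants.
\end{enumerate}

\subsection{Step 1: Chow groups as exterior powers}
Let $V\subset F[u]$ be the space of polynomials of degree less than $n$, and give $u$ degree one. Let $r_\pm:F[u]\to V$ take remainders modulo $a_\pm$, and define $M_\pm\in\End(V)$ by $M_\pm f=r_\pm(uf)$. For $f,g\in V$ put
\begin{equation}\label{eq:pairing}
\langle f,g\rangle=\sum_{j=1}^n\frac{f(\nu_j^\pm)\,g(\nu_j^\pm)}{e_j^\pm},\qquad\text{where}\quad e_j^\pm=\pm\,a_\pm'(\nu_j^\pm)\,a_\mp(\nu_j^\pm).
\end{equation}
\emph{The two signs give the same form.} Indeed, $fg/(a_+a_-)$ is $O(u^{-2})$ at infinity, so its residues at the $\lambda_j$ and the $\sigma_j$ sum to zero.

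For either sign, evaluation at $\nu_1^\pm,\dots,\nu_n^\pm$ identifies $V$ with $F^n$ and diagonalizes both the form and $M_\pm$. Hence the form is nondegenerate, and $M_+$ and $M_-$ are both self-adjoint.

For $f_1,\dots,f_k\in F[u]$ define
\begin{equation}\label{eq:kappa}
\kappa_\pm(f_1\wedge\dots\wedge f_k)=\frac{\det(f_i(H_j))}{\Delta(\bH)}\in A_\pm.
\end{equation}

\begin{lemma}\label{lem:kappa}
The class \eqref{eq:kappa} depends only on the remainders $r_\pm f_i$. The map $\kappa_\pm:\ext V\to A_\pm$ is an isomorphism lowering degree by $\binom k2$. For $f_i,g_i\in V$ we have
\begin{equation}\label{eq:gram}
\big(\kappa_\pm(f_1\wedge\dots\wedge f_k),\,\kappa_\pm(g_1\wedge\dots\wedge g_k)\big)=(-1)^{nk+\binom k2}\det\big(\langle f_i,g_j\rangle\big).
\end{equation}
\end{lemma}
\begin{proof}
The restriction of \eqref{eq:kappa} to $p_J$ is the $J$th maximal minor of the $k\times n$ matrix $(f_i(\nu_j^\pm))$, divided by $\Delta(\nu_J^\pm)$. These minors depend only on the $r_\pm f_i$, and they are linear coordinates on $\ext V\cong\ext F^n$. Together with $\deg\Delta=\binom k2$, this proves the first two claims.

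Adjoin to the list \eqref{eq:weights} the factors $\pm(\nu_i^\pm-\nu_j^\pm)$ for distinct $i,j\in J$. Their product is $(-1)^{\binom k2}\Delta(\nu_J^\pm)^2$. In the enlarged list, the factors with a given $i$ multiply to $(-1)^ne_i^\pm$. Therefore
\[
e(T_{p_J}Y_\pm)=(-1)^{nk+\binom k2}\,\Delta(\nu_J^\pm)^{-2}\prod_{i\in J}e_i^\pm .
\]
The factors $\Delta(\nu^\pm_J)$ cancel in the Poincar\'e pairing, and \eqref{eq:gram} becomes the Cauchy--Binet formula.
\end{proof}

The map $f_1\wedge\dots\wedge f_k\mapsto\det(f_i(u_j))$ identifies $\ext V$ with the alternating polynomials of degree less than $n$ in each variable. Since $\Delta$ has degree $k-1$ in each variable, $\Delta P_0,\dots,\Delta P_N$ is a basis of this space. Let $v_0,\dots,v_N$ be the corresponding basis of $\ext V$. By the lemma, the classes $\kappa_\pm(v_j)=P_j(\bH)$ form a basis of $A_\pm$. The derivatives of $\II^\pm$ at the origin are $\pm P_0(\bH),P_1(\bH),\dots,P_N(\bH)$, so $\II^\pm$ is big. With Section \ref{sec:mirror}, this proves the first sentence of Theorem \ref{thm:main}.

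\subsection{Step 2: One differential equation for both sides}
In this step $t$ and $\ell$ are independent variables. Give the rings $B_+=\CC[[t]][\ell]$ and $B_-=\CC[[t^{-1}]][\ell]$ the derivation $\partial=\partial_\ell+t\partial_t$. For $f\in F[u]$ define
\begin{equation}\label{eq:S}
S_\pm(f)=r_\pm\Big(e^{\ell u/z}\sum_{d\ge0}t^{\pm d}f(u\pm dz)\,c_d^\pm(u)\Big).
\end{equation}
If $f=u^p$, the coefficient of $z^{p-m}$ is a homogeneous polynomial of degree $m$ in $u,\lambda,\sigma$ with coefficients in $B_\pm$. Thus $S_\pm$ preserves degree and takes values in $(V\otimes_\CC B_\pm)((z^{-1}))$. Let $L_\pm$ be the restriction of $S_\pm$ to $V$, viewed as an $n\times n$ matrix, and set
\begin{equation}\label{eq:M}
M=\frac{M_+-tM_-}{1-t}=\frac{M_--t^{-1}M_+}{1-t^{-1}}.
\end{equation}

\begin{lemma}\label{lem:ode}
We have $S_\pm(f)=f(z\partial)S_\pm(1)$ for all $f\in F[u]$. Moreover $L_\pm=1+O(z^{-1})$ and
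\begin{equation}\label{eq:ode}
z\partial L_\pm=L_\pm M.
\end{equation}
\end{lemma}
\begin{proof}
The operator $z\partial$ multiplies the $d$th term of \eqref{eq:S} by $u\pm dz$. Hence $z\partial S_\pm(f)=S_\pm(uf)$, which gives the first claim. For the second, if $d\ge1$ and $f\in V$, then $c_d^\pm=O(z^{-n})$ while $f(u\pm dz)=O(z^{n-1})$.

For $d\ge1$ we have $a_\pm(u\pm dz)\,c^\pm_d=a_\mp(u\pm(d-1)z)\,c^\pm_{d-1}$, and $r_\pm$ kills the $d=0$ term of $S_\pm(a_\pm)$. So $S_\pm(a_\pm)=t^{\pm1}S_\pm(a_\mp)$. Now let $f\in V$ and let $b$ be its coefficient of $u^{n-1}$. Since $a_+$ and $a_-$ are monic, $uf=M_+f+ba_+=M_-f+ba_-$. Therefore
\[
(1-t^{\pm1})\,uf=(M_\pm-t^{\pm1}M_\mp)f+b\,(a_\pm-t^{\pm1}a_\mp).
\]
Apply $S_\pm$, extended $B_\pm$-linearly. The last term vanishes, and dividing by $1-t^{\pm1}$ gives \eqref{eq:ode}.
\end{proof}

\subsection{Step 3: Analytic continuation in rank one}
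Fix $w\in\ZZ$. We now substitute $t=-e^{\ell-\ii\pi w}$, which turns $\partial$ into $d/d\ell$. For an $\End(V)$-valued series $C(z)$, let $C^*$ be the adjoint of $C(-z)$ with respect to \eqref{eq:pairing}.

\begin{proposition}\label{prop:rank-one}
For every $f\in F[u]$, the series $S_\pm(f)$ converges on $\pm\re\ell<0$ and extends analytically to $D_w$. There is a degree-preserving $U\in\End(V)[[z^{-1}]]$, independent of $\ell$ and $f$, such that
\[
U^*U=1\qquad\text{and}\qquad US_+(f)=S_-(f)\ \text{ on }D_w.
\]
\end{proposition}
\begin{proof}
Write $L_\pm=\sum_{m\ge0}L_{\pm,m}z^{-m}$. Lemma \ref{lem:ode} says that
\begin{equation}\label{eq:recursion}
L_{\pm,0}=1,\qquad\partial L_{\pm,m+1}=L_{\pm,m}M.
\end{equation}
Call $g=\sum_jg_j\ell^j\in B_\pm$ convergent if each $g_j$ converges for $|t^{\pm1}|<1$. The coefficient of $\ell^j$ in $\partial g$ is $t\partial_tg_j+(j+1)g_{j+1}$. Descending induction on $j$ shows that $g$ is convergent whenever $\partial g$ is. Since $t\partial_tg_j$ has no constant term, the same formula shows that the kernel of $\partial$ on $B_\pm$ is $\CC$.

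\smallskip\noindent\textit{Continuation.}
By \eqref{eq:M}, \eqref{eq:recursion} and induction, every $L_{\pm,m}$ is convergent, hence analytic on $\pm\re\ell<0$. The domain $D_w$ is star-shaped about $\ii\pi w$ and contains no point with $t=1$, so $M$ is analytic on it. If $L_{\pm,m}$ extends to $D_w$, then a suitable primitive of $L_{\pm,m}M$ extends $L_{\pm,m+1}$. Thus $L_+$ and $L_-$ both extend to $D_w$, where they still preserve degree and satisfy \eqref{eq:ode}.

\smallskip\noindent\textit{Comparison.}
By Step 1 we have $M^*=M$, so \eqref{eq:ode} gives $z\partial L_\pm^*=-ML_\pm^*$. For any two signs $\epsilon,\eta$ it follows that
\begin{equation}\label{eq:flat}
z\partial(L_\epsilon L_\eta^*)=L_\epsilon ML_\eta^*-L_\epsilon ML_\eta^*=0.
\end{equation}
When $\epsilon=\eta$ this computation is valid over $B_\pm$. So $L_\pm L_\pm^*$ involves neither $t$ nor $\ell$, and we may compute it by formally setting $t^{\pm1}=\ell=0$. This sends $L_\pm$ to the identity, by \eqref{eq:S}. Hence $L_\pm^*=L_\pm^{-1}$.

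Put $U=L_-L_+^{-1}=L_-L_+^*$. It is constant on $D_w$ by \eqref{eq:flat}. It preserves degree and satisfies $U^*U=1$, because $L_+$ and $L_-$ have these properties. Applying $UL_+=L_-$ to $1\in V$ gives $US_+(1)=S_-(1)$. The claims for general $f$ follow by applying $f(z\partial)$.
\end{proof}

\subsection{Step 4: Analytic continuation of big $I$-functions}
For an alternating polynomial $\Phi\in\CC[u_1,\dots,u_k]$, put
\[
E_\pm(\Phi)=e^{\ell h/z}\sum_{\bd\in\NN^k}t^{\pm|\bd|}\,\frac{\Phi(\bH\pm\bd z)}{\Delta(\bH)}\prod_{j=1}^kc^\pm_{d_j}(H_j).
\]
Expanding the exponential in \eqref{eq:I} gives
\begin{equation}\label{eq:expand}
\II^\pm=\sum_{\alpha\in\NN^N}\frac{\bx^\alpha}{\alpha!}\,z^{1-|\alpha|}\,E_\pm(\Delta P_1^{\alpha_1}\cdots P_N^{\alpha_N}).
\end{equation}

Every alternating polynomial is a finite sum of determinants $\Phi=\det(f_i(u_j))$ with $f_i\in\CC[u]$. For such a $\Phi$, move the factor $e^{\ell H_j/z}\,t^{\pm d_j}c^\pm_{d_j}(H_j)$ and the sum over $d_j$ into the $j$th column. The $(i,j)$ entry becomes the series in parentheses in \eqref{eq:S}, with $f=f_i$ and $u=H_j$. By the first claim of Lemma \ref{lem:kappa},
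\begin{equation}\label{eq:det}
E_\pm(\Phi)=\kappa_\pm\big(S_\pm(f_1)\wedge\dots\wedge S_\pm(f_k)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We saw in Step 1 that $\II^\pm$ is a big point of the cone. With $U$ as in Proposition \ref{prop:rank-one}, define
\[
\UU_w=\kappa_-\circ\ext U\circ\kappa_+^{-1}.
\]
This is a degree-preserving isomorphism, by Lemma \ref{lem:kappa} and Proposition \ref{prop:rank-one}. The identity $U^*U=1$ says that $U$ preserves $\langle f(-z),g(z)\rangle$. The right side of \eqref{eq:gram} is the same for both signs, so $\UU_w$ preserves $(f(-z),g(z))$ and is symplectic.

By \eqref{eq:det} and Proposition \ref{prop:rank-one}, each $E_\pm(\Phi)$ is analytic on $\pm\re\ell<0$ and extends to $D_w$, where $\UU_wE_+(\Phi)=E_-(\Phi)$. By \eqref{eq:expand}, the same holds for $\II^\pm_w$.

For uniqueness, differentiate \eqref{eq:expand} in $\ell,\bx_1,\dots,\bx_N$ and set $\bx=0$. The results are
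\begin{equation}\label{eq:frame}
E_\pm(\Delta P_j)=\kappa_\pm\big((\ext L_\pm)\,v_j\big),\qquad j=0,\dots,N.
\end{equation}
Hence any linear map $\WW$ with $\WW\II^+_w=\II_w^-$ satisfies $\WW\kappa_+\circ\ext L_+=\kappa_-\circ\ext L_-$. As $L_+$ is invertible, $\WW=\UU_w$. Finally, \eqref{eq:I} shows that $\II_w^\pm(\ell)=e^{\ii\pi wh/z}\,\II_0^\pm(\ell-\ii\pi w)$, so \eqref{eq:conj} follows from uniqueness.
\end{proof}

\begin{remark}
In the bases $\{P_j(\bH)\}$, the entries of $\UU_w$ lie in $\CC[\lambda,\sigma][[z^{-1}]]$, because those of $U$ do in the monomial basis. At $\lambda=\sigma=0$ we have $a_+=a_-$, so $r_\pm$ kills the terms of \eqref{eq:S} with $d\ge1$, and $L_+=L_-$. The nonequivariant limit of $\UU_w$ is therefore the identity matrix, as observed in \cite{LSW}.
\end{remark}

\appendix

\section{The two specializations of the Novikov variable}\label{sec:appendix}

\begin{proof}[Proof of Proposition \ref{prop:single}]
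(a) For odd $k$ both bullets concern $\bq=1$. Translation by $\ii\pi(k-1)\in2\pi\ii\ZZ$ carries a lift of $\delta$ in $D_{n-k}$ to another lift of $\delta$, lying in $D_{n-1}$. Apply Theorem \ref{thm:main} with $w=n-1$ along this lift.

\smallskip
(b) Fix $\bq\in\{1,-1\}$. Suppose that $\WW:\cH^+\to\cH^-$ is an $F((z^{-1}))$-linear isomorphism, and that a branch of $\WW\II^+$ continues to a branch of $\II^-$ along some path. It suffices to show that $\WW$ determines $\bq$.

Put $W=\kappa_-^{-1}\WW\kappa_+$. By \eqref{eq:frame}, the matrix $W\circ\ext L_+$ continues to $\ext L_-$. Since $L_\pm=1+O(z^{-1})$, we get $W=1+W_1z^{-1}+O(z^{-2})$ for some $W_1\in\End(\ext V)$. Taking traces of the coefficients of $z^{-1}$, we see that
\begin{equation}\label{eq:trace}
\tbinom{n-1}{k-1}^{-1}\tr W_1+\tr L_{+,1}\quad\text{continues to}\quad\tr L_{-,1}.
\end{equation}
The series $L_{\pm,1}$ is the primitive of $M$ with zero constant term in $B_\pm$, namely
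\[
L_{\pm,1}=\ell M_\pm-(M_+-M_-)\log(1-t^{\pm1}).
\]
The traces $\tr M_+=\sum\lambda_j$ and $\tr M_-=\sum\sigma_j$ are linearly independent over $\CC$. Fix a $\CC$-linear map $\varphi:F\to\CC$ sending the first to $1$ and the second to $0$, and put $c=\binom{n-1}{k-1}^{-1}\varphi(\tr W_1)$. Applying $\varphi$ to \eqref{eq:trace} shows that $c+\ell-\log(1-t)$ continues to $-\log(1-t^{-1})$.

The exponentials of these two functions are rational in $\by^+$, so they are equal, regardless of the path and the branches:
\[
\frac{e^c\,\by^+}{1-t}=\frac1{1-t^{-1}}.
\]
Hence $e^c=-t/\by^+=(-1)^{n+k}\bq$. Since $c$ depends only on $\WW$, so does $\bq$.

\smallskip
(c) By the dilaton equation, the Lagrangian cone is stable under multiplication by $1+r$ for any topologically nilpotent scalar $r$ \cite[Appendix B]{CCIT}. The factor $1-\bq^{\pm1}$ is of this form, and it does not change the derivatives at the origin. So $(1-\bq^{\pm1})\II^\pm$ is a big point of the cone. At $\bq=(-1)^{k-1}=-1$ it equals $2\II^\pm_{n-1}$, to which Theorem \ref{thm:main} applies. At $\bq=1$ it is zero.
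\end{proof}

\end{document}
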